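\documentclass[reqno,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dm}{\,\mathrm d\mathfrak m}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sH}{\mathsf H}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\LIPb}{\mathsf{LIP}_b(X)}
\newcommand{\lip}{\operatorname{lip}}

\title{A short proof of the Bobkov and Gaussian isoperimetric inequalities
in $\RCD(K,\infty)$ probability spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the local Bobkov inequality of Ambrosio and Mondino
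\cite{AM} in $\RCD(K,\infty)$ probability spaces, and hence of the sharp Gaussian
isoperimetric inequality for $K>0$. Dividing by an auxiliary solution of the heat
equation reduces the problem to two linear differential inequalities. Curvature enters
only through the $L^2$ gradient estimate: neither the measure-valued $\Gamma_2$
operator nor any self-improvement theorem is assumed.
\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the Gaussian-type isoperimetric
inequalities in $\RCD(K,\infty)$ spaces obtained by Ambrosio and Mondino \cite{AM}.
Like Bakry and Ledoux \cite{BL} in the smooth case, they apply the heat operator to
$\sqrt{\cI^2(u)+c\,\Gamma(u)}$, where $u$ solves the heat equation and $\cI$ is the
Gaussian profile. This requires two derivatives of $\Gamma(u)$, and the sign of the
result comes from the improved Bochner inequality
$\Gamma(\Gamma(u))\le4\Gamma(u)(\Gamma_2(u)-K\Gamma(u))$. In a non-smooth space both
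are supplied by Savar\'e's theory \cite{Sav}, which is built on measure-valued
Laplacians, capacities and quasi-continuous representatives.

We differentiate neither the square root nor, in the space variable, $\Gamma(u)$.
Instead we take a second, positive solution $v$ of the heat equation and show that, in
a weak sense,
\begin{equation}\label{eq:system}
(\partial_s-\Delta)\frac{\cI^2(u)}{v}\le 2\,\frac{\Gamma(u)}{v},
\qquad
(\partial_s-\Delta)\frac{\Gamma(u)}{v}\le -2K\,\frac{\Gamma(u)}{v}.
\end{equation}
This linear triangular system integrates at once. Bobkov's square root appears only in
the last line of the proof, as the initial datum of $v$. The first inequality in
\eqref{eq:system} is the convexity of $z^2/v$ combined with $\cI\cI''=-1$. The second
is obtained from the ordinary gradient estimate
$\Gamma(\sH_tf)\le e^{-2Kt}\sH_t\Gamma(f)$, applied to the functions $(u-a)/\sqrt v$,
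$a\in\R$. Section~\ref{sec:local} thus replaces both the computation in \cite{AM} and
the results of \cite{Sav} on which it depends.

Gaussian isoperimetry goes back to Borell \cite{Bor} and Sudakov--Tsirelson \cite{ST},
its functional form to Bobkov \cite{Bob}, and the local form to Bakry--Ledoux
\cite{BL}, from whom we keep the semigroup interpolation and the use of $\cI\cI''=-1$.
Compact versions of their computation, on smooth manifolds and using the Hessian, can
be found in the recent papers \cite{Koi,SW}. The closest predecessors of our argument
are the martingale proofs of Capitaine--Hsu--Ledoux \cite{CHL} and Barthe--Maurey
\cite{BM}, which already dispense with $\Gamma_2$. They apply It\^o's formula to the
square root, and to run them for a curved semigroup one needs the $L^1$ estimate
$\sqrt{\Gamma(\sH_tf)}\le e^{-Kt}\sH_t\sqrt{\Gamma(f)}$ as an input. Estimates of this
type are also the starting point for the Bobkov-type inequalities in \cite{BBBC,CCZ}.
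In $\RCD(K,\infty)$ spaces the $L^1$ estimate is a main result of \cite{Sav}; here it
is a by-product (Remark~\ref{rem:L1}).

Two further ideas are borrowed. Testing the curvature condition on a polynomial
expression whose coefficients are then frozen at a point is Bakry's device \cite{Bak},
adapted to non-smooth spaces in \cite{Sav} (see also \cite{Pic}). We apply it at
positive time, before differentiating, and this is why no measures appear. Also, for
$v=u$ the quotient $\Gamma(u)/v$ is the one used in the classical proof of the local
logarithmic Sobolev inequality \cite[Chapter~5]{BGL}. To our knowledge, what is new is
the reduction of Bobkov's inequality to \eqref{eq:system} and the direct proof of
Lemma~\ref{lem:key}.

\section{Preliminaries}\label{sec:prel}

In what follows $(X,\sfd)$ is a complete separable metric space and $\mm$ is a Borel
probability measure with full support. We write $L^p$ for $L^p(X,\mm)$, $\LIPb$ for the
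bounded Lipschitz functions, and $\lip f(x):=\limsup_{y\to x}|f(y)-f(x)|/\sfd(x,y)$
(zero at isolated points). Relations between functions are meant $\mm$-a.e.

\subsection{The Cheeger energy and the $\RCD(K,\infty)$-condition}

The Cheeger energy $\Ch$ is the $L^2$-lower semicontinuous envelope of
$f\mapsto\frac12\int_X(\lip f)^2\dm$. Its domain $\V$ is normed by
$\|f\|_\V^2=\|f\|_{L^2}^2+2\Ch(f)$. The space is $\RCD(K,\infty)$ if $\Ch$ is a
quadratic form and any two probability measures with finite second moment and finite
entropy relative to $\mm$ are joined by a $W_2$-geodesic along which the entropy is
$K$-convex.

We use this condition only through the following basic facts from \cite{AGS} (see in
particular Proposition~4.10 and Theorem~6.2 there, and \cite{AGMR} for general
reference measures).
\begin{itemize}
\item[(a)] $2\Ch$ is a strongly local Dirichlet form with a carr\'e du champ
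$\Gamma:\V\times\V\to L^1$. This map is bilinear, symmetric and continuous, and with
$\Gamma(f):=\Gamma(f,f)\ge0$ one has $\Gamma(f,g)^2\le\Gamma(f)\Gamma(g)$. The space
$\LIPb$ is dense in the Hilbert space $\V$, and $\sqrt{\Gamma(f)}\le\lip f$ on $\LIPb$.
\item[(b)] The associated self-adjoint Markov semigroup $\sH_t$, whose generator we
denote by $\Delta$, satisfies $\sH_t1=1$ and
\begin{equation}\label{eq:BE}
\Gamma(\sH_tf)\le e^{-2Kt}\,\sH_t\Gamma(f)\qquad\text{for all }f\in\V,\ t\ge0.
\end{equation}
\item[(c)] If $\Gamma(f)=0$ then $f$ is constant. Hence, by the spectral theorem,
$\sH_tf\to\int_Xf\dm$ in $L^2$ as $t\to\infty$, for every $f\in L^2$.
\end{itemize}

\subsection{Calculus rules}

Set $\cA:=\{f\in{\rm D}(\Delta)\cap L^\infty:\ \Gamma(f)\in L^\infty\}$; this space
contains the constants. We need the Leibniz and chain rules of local Dirichlet forms,
which do not involve curvature (\cite[Chapter~I, \S6]{BH}; they are listed in
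\cite[\S2.2]{Sav}). If $\psi\in\cA$ and $k\in\V$, then $\psi k\in\V$ and
$\Gamma(\psi k,\cdot)=\psi\Gamma(k,\cdot)+k\Gamma(\psi,\cdot)$. In particular
\begin{equation}\label{eq:ibp}
\int_X\psi\,\Gamma(u,k)\dm=-\int_Xk\,\bigl(\Gamma(\psi,u)+\psi\Delta u\bigr)\dm
\qquad\text{for }u,\psi\in\cA,\ k\in\V.
\end{equation}
If $F=(f_1,\dots,f_n)\in\cA^n$ and $\Psi$ is smooth near the essential range of $F$,
then $\Psi(F)\in\cA$ and
\begin{equation}\label{eq:chain}
\begin{aligned}
\Gamma(\Psi(F),\cdot)&=\sum_i\partial_i\Psi(F)\,\Gamma(f_i,\cdot),\\
\Delta\Psi(F)&=\sum_i\partial_i\Psi(F)\,\Delta f_i
+\sum_{i,j}\partial_{ij}\Psi(F)\,\Gamma(f_i,f_j).
\end{aligned}
\end{equation}

\subsection{Differentiation along the heat flow}\label{ss:flow}

Let $f\in\LIPb$. By the spectral theorem, $s\mapsto\sH_sf$ is a continuous curve in
$\V$ for $s\ge0$, differentiable for $s>0$ with derivative $\Delta\sH_sf\in\V$. Hence
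$s\mapsto\Gamma(\sH_sf)$ is a continuous curve in $L^1$, with derivative
$2\Gamma(\sH_sf,\Delta\sH_sf)$ for $s>0$. Moreover $\inf f\le\sH_sf\le\sup f$, and by
\eqref{eq:BE} the functions $\Gamma(\sH_sf)$ are uniformly bounded on bounded time
intervals. In particular $\sH_sf\in\cA$ for $s>0$.

Smooth functions of such curves are differentiated in $L^1$ by the usual rule. Indeed,
suppose that $s\mapsto F_s\in(L^1)^n$ is differentiable and that all $F_s$ take values
in a compact box near which $\Psi$ is smooth. Then
\[
\frac{\Psi(F_r)-\Psi(F_s)}{r-s}
=\frac{F_r-F_s}{r-s}\cdot\int_0^1\nabla\Psi\bigl(F_s+\theta(F_r-F_s)\bigr)\,\mathrm d\theta .
\]
As $r\to s$ the first factor converges in $L^1$, while the second stays bounded and
converges in measure to $\nabla\Psi(F_s)$.

\subsection{The Gaussian profile}

Let $N$ be the standard normal distribution function, and put $\cI:=N'\circ N^{-1}$ on
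$(0,1)$ and $\cI(0)=\cI(1):=0$. This function is continuous on $[0,1]$. On $(0,1)$ it is
smooth and positive, and $\cI'=-N^{-1}$, whence $\cI\,\cI''=-1$.

\section{The local Bobkov inequality in $\RCD(K,\infty)$ spaces, $K\in\R$}
\label{sec:local}

The following is \cite[Theorem~3.1]{AM}, where it is stated for Lipschitz $f$.

\begin{theorem}[Local Bobkov inequality]\label{thm:local}
Let $K\in\R$ and let $(X,\sfd,\mm)$ be an $\RCD(K,\infty)$ probability space. If
$f\in\V$, $0\le f\le1$ and $\alpha,t\ge0$, then
\begin{equation}\label{eq:local}
\sqrt{\cI^2(\sH_tf)+\alpha\,\Gamma(\sH_tf)}
\le\sH_t\Bigl(\sqrt{\cI^2(f)+c_\alpha(t)\,\Gamma(f)}\Bigr)\qquad\mm\text{-a.e.},
\end{equation}
where
\[
c_\alpha(t):=2\int_0^te^{-2Ks}\,\mathrm ds+\alpha e^{-2Kt}
=\begin{cases}\frac{1-e^{-2Kt}}{K}+\alpha e^{-2Kt}&\text{if }K\ne0,\\
2t+\alpha&\text{if }K=0.\end{cases}
\]
\end{theorem}

We begin with the weak form of the second inequality in \eqref{eq:system}.

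\begin{lemma}\label{lem:key}
Let $u,v,\varphi\in\cA$, with $\Delta u\in\V$, $\operatorname{ess\,inf}v>0$ and
$\varphi\ge0$. Then
\begin{equation}\label{eq:key}
\int_X\frac{\Gamma(u)}{v}\,\Delta\varphi\dm\ge
\int_X\Bigl(\frac{2\Gamma(u,\Delta u)}{v}-\frac{\Gamma(u)\Delta v}{v^2}
+2K\frac{\Gamma(u)}{v}\Bigr)\varphi\dm .
\end{equation}
\end{lemma}

\begin{proof}
Put $w:=v^{-1/2}\in\cA$, $q:=w^2\Gamma(u)$ and $b:=\Gamma(u,w)$. By the Leibniz rule,
\begin{equation}\label{eq:leib}
\Gamma(uw)-2u\,\Gamma(uw,w)+u^2\Gamma(w)=q,\qquad \Gamma(uw,w)-u\,\Gamma(w)=wb.
\end{equation}

\noindent\textbf{Step 1.} An inequality at time $h\ge0$.

By Cauchy--Schwarz, $2w\Gamma(u,k)-q\le\Gamma(k)$ for every $k\in\V$. We take
$k=\sH_h(uw-aw)$ with $a\in\R$ and use \eqref{eq:BE}:
\begin{multline*}
2w\,\Gamma(u,\sH_h(uw))-2aw\,\Gamma(u,\sH_hw)-q\\
\le e^{-2Kh}\bigl(\sH_h\Gamma(uw)-2a\,\sH_h\Gamma(uw,w)+a^2\,\sH_h\Gamma(w)\bigr).
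\end{multline*}
For fixed $h$, outside a single null set this holds for all rational $a$, hence for all
real $a$. We may therefore choose $a=u(x)$ at the point $x$. Now multiply by $\varphi$
and integrate. On the left use \eqref{eq:ibp} with $\psi=\varphi w$ and
$\psi=u\varphi w$, and on the right use the symmetry of $\sH_h$. With
$Y:=\Gamma(\varphi w,u)+\varphi w\Delta u\in L^2$, the result is
$L(h)\le e^{-2Kh}R(h)$, where
\begin{align*}
L(h)&:=\int_X\Bigl(-2Y\,\sH_h(uw)+2\bigl(uY+\varphi w\Gamma(u)\bigr)\sH_hw-\varphi q\Bigr)\dm,\\
R(h)&:=\int_X\Bigl(\Gamma(uw)\,\sH_h\varphi-2\Gamma(uw,w)\,\sH_h(u\varphi)
+\Gamma(w)\,\sH_h(u^2\varphi)\Bigr)\dm .
\end{align*}
Here $\sH_h$ acts only on elements of ${\rm D}(\Delta)$, and the other factors are
fixed functions in $L^2$. So $L$ and $R$ are differentiable at $h=0$. Since
$L(0)=R(0)=\int_X\varphi q\dm$ by \eqref{eq:leib}, we get
\begin{equation}\label{eq:LR}
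R'(0)\ge L'(0)+2K\int_X\varphi q\dm .
\end{equation}

\noindent\textbf{Step 2.} The two derivatives.

Let $Z:=\varphi\Delta u+2\Gamma(u,\varphi)$. Then $\Delta(u\varphi)=u\Delta\varphi+Z$ and
$\Delta(u^2\varphi)=u^2\Delta\varphi+2uZ+2\varphi\Gamma(u)$, so \eqref{eq:leib} gives
\[
R'(0)=\int_X\bigl(q\,\Delta\varphi-2wbZ+2\varphi\,\Gamma(u)\Gamma(w)\bigr)\dm .
\]
Since $\Delta(uw)-u\Delta w=w\Delta u+2b$, we also have
\begin{align*}
L'(0)&=\int_X\bigl(-2Yw\Delta u-4bY+2\varphi\,\Gamma(u)\,w\Delta w\bigr)\dm\\
&=\int_X\bigl(2\varphi w^2\Gamma(u,\Delta u)-2wbZ-4\varphi b^2
+2\varphi\,\Gamma(u)\,w\Delta w\bigr)\dm .
\end{align*}
For the second equality we used $2Y=wZ+2\varphi b+\varphi w\Delta u$ and
\[
-\int_XYw\Delta u\dm=\int_X\varphi w\bigl(w\Gamma(u,\Delta u)+b\Delta u\bigr)\dm,
\]
which is \eqref{eq:ibp} with $\psi=\varphi w$ and $k=w\Delta u\in\V$.

The terms containing $Z$ cancel in \eqref{eq:LR}. As $b^2\le\Gamma(u)\Gamma(w)$, we are
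left with
\[
\int_Xq\,\Delta\varphi\dm\ge\int_X\Bigl(2w^2\Gamma(u,\Delta u)
-\Gamma(u)\bigl(6\Gamma(w)-2w\Delta w\bigr)+2Kq\Bigr)\varphi\dm .
\]
This is \eqref{eq:key}, because \eqref{eq:chain} applied to $v=w^{-2}$ gives
$6\Gamma(w)-2w\Delta w=\Delta v/v^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
We may assume $t>0$. We claim that, for every $\delta>0$ and every $g\in L^2$ with
$g\ge\delta$,
\begin{equation}\label{eq:weighted}
\frac{\cI^2(\sH_tf)+\alpha\,\Gamma(\sH_tf)}{\sH_tg}
\le\sH_t\Bigl(\frac{\cI^2(f)+c_\alpha(t)\,\Gamma(f)}{g}\Bigr).
\end{equation}

\noindent\textbf{Step 1.} Proof of \eqref{eq:weighted} when $f,g\in\LIPb$ and
$\varepsilon\le f\le1-\varepsilon$ for some $\varepsilon>0$.

Fix a nonnegative $\varphi\in\LIPb$. For $s\in[0,t]$ let $u:=\sH_sf$, $v:=\sH_sg$,
$z:=\cI(u)$, and
\[
P(s):=\int_X\frac{z^2}{v}\,\sH_{t-s}\varphi\dm,\qquad
Q(s):=\int_X\frac{\Gamma(u)}{v}\,\sH_{t-s}\varphi\dm .
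\]
By Section~\ref{ss:flow}, $P$ and $Q$ are continuous on $[0,t]$ and differentiable on
$(0,t)$. Lemma~\ref{lem:key}, with test function $\sH_{t-s}\varphi$, says precisely that
$Q'\le-2KQ$. Hence
\begin{equation}\label{eq:Q}
Q(s)\le e^{-2Ks}Q(0).
\end{equation}
By \eqref{eq:chain}, for $s\in(0,t)$ the functions $z$ and $z^2/v$ belong to $\cA$, and
$(\partial_s-\Delta)z=-\cI''(u)\Gamma(u)=\Gamma(u)/z$. Since $(\partial_s-\Delta)v=0$, the
same rule gives
\begin{equation}\label{eq:P}
(\partial_s-\Delta)\frac{z^2}{v}
=\frac{2z}{v}\,(\partial_s-\Delta)z-2v\,\Gamma\Bigl(\frac zv\Bigr)
\le2\,\frac{\Gamma(u)}{v}.
\end{equation}
As $\Delta$ is symmetric, $P'(s)$ is the integral of the left-hand side against
$\sH_{t-s}\varphi$. Thus $P'\le2Q$, and together with \eqref{eq:Q} this yields
\[
P(t)+\alpha Q(t)\le P(0)+c_\alpha(t)\,Q(0).
\]
By the symmetry of $\sH_t$, this is \eqref{eq:weighted} integrated against $\varphi$.
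Since $\varphi$ is arbitrary, \eqref{eq:weighted} follows.

\medskip
\noindent\textbf{Step 2.} Proof of \eqref{eq:weighted} in general.

Choose $f_n,g_n\in\LIPb$, $n\ge3$, with $f_n\to f$ in $\V$ and $g_n\to g$ in $L^2$.
Replace $g_n$ by $\max\{g_n,\delta\}$ and truncate $f_n$ at the levels $1/n$ and
$1-1/n$. This preserves convergence in $L^2$ and does not increase $\Ch(f_n)$, so we
still have $f_n\to f$ in the Hilbert space $\V$. Step~1 applies to $f_n,g_n$. The two
numerators in \eqref{eq:weighted} converge in $L^1$, while $1/g_n$ and $1/\sH_tg_n$ are
bounded by $1/\delta$ and converge in measure. Since $\sH_t$ is continuous in $L^1$, both
sides pass to the limit in $L^1$.

\medskip
\noindent\textbf{Step 3.} Choice of $g$.

Let $G:=\sqrt{\cI^2(f)+c_\alpha(t)\Gamma(f)}\in L^2$ and take $g=G+\delta$. Since
$G^2/g\le G$, \eqref{eq:weighted} gives
\[
\cI^2(\sH_tf)+\alpha\,\Gamma(\sH_tf)\le(\sH_tG+\delta)\,\sH_tG .
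\]
Letting $\delta\downarrow0$ along a sequence proves \eqref{eq:local}.
\end{proof}

\begin{remark}\label{rem:L1}
Inequality \eqref{eq:Q} at $s=t$ means that
$\Gamma(\sH_tf)\le e^{-2Kt}\,\sH_tg\;\sH_t(\Gamma(f)/g)$. Arguing as in Steps 2 and 3,
with $g=\sqrt{\Gamma(f)}+\delta$, one recovers the estimate
$\sqrt{\Gamma(\sH_tf)}\le e^{-Kt}\sH_t\sqrt{\Gamma(f)}$ of \cite{Bak,Sav}. Conversely,
that estimate implies \eqref{eq:Q}, because
$(\sH_s\sqrt{\Gamma(f)})^2\le\sH_sg\;\sH_s(\Gamma(f)/g)$ by Cauchy--Schwarz. A reader who
takes the results of \cite{Sav} as known, as is done in \cite{AM}, can therefore skip
Lemma~\ref{lem:key}. The only computation left in the proof is then \eqref{eq:P}.
\end{remark}

\section{Bobkov's inequality and Gaussian isoperimetry, $K>0$}

The global inequalities \cite[Theorems~4.1 and~4.2]{AM} follow from
Theorem~\ref{thm:local} by the standard limiting arguments of \cite{BL,AM}, which we
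include for completeness.

\begin{theorem}[Bobkov inequality]\label{thm:bob}
Let $K>0$ and let $(X,\sfd,\mm)$ be an $\RCD(K,\infty)$ probability space. If $f\in\V$
and $0\le f\le1$, then
\begin{equation}\label{eq:bob}
\sqrt K\;\cI\Bigl(\int_Xf\dm\Bigr)\le\int_X\sqrt{K\,\cI^2(f)+\Gamma(f)}\dm .
\end{equation}
\end{theorem}

\begin{proof}
Integrate \eqref{eq:local} with $\alpha=0$. Since $\sH_t$ preserves integrals and
$c_0(t)\le1/K$,
\[
\int_X\cI(\sH_tf)\dm\le\int_X\sqrt{\cI^2(f)+K^{-1}\Gamma(f)}\dm .
\]
By (c) and the continuity of $\cI$ on $[0,1]$, the left-hand side tends to
$\cI(\int_Xf\dm)$ as $t\to\infty$.
\end{proof}

The total variation $|\mathrm Df|(X)$ of $f\in L^1$ is the infimum of
$\liminf_n\int_X\lip f_n\dm$ over all sequences of Lipschitz functions $f_n$ converging
to $f$ in $L^1$. The perimeter of a Borel set $E$ is
$\mathcal P(E):=|\mathrm D\chi_E|(X)$.

\begin{theorem}[Gaussian isoperimetric inequality]\label{thm:iso}
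Let $K>0$ and let $(X,\sfd,\mm)$ be an $\RCD(K,\infty)$ probability space. Every Borel
function $f:X\to[0,1]$ satisfies
\begin{equation}\label{eq:BV}
\sqrt K\;\cI\Bigl(\int_Xf\dm\Bigr)\le\sqrt K\int_X\cI(f)\dm+|\mathrm Df|(X).
\end{equation}
In particular, every Borel set $E\subset X$ satisfies
\[
\mathcal P(E)\ge\sqrt K\;\cI(\mm(E)).
\]
\end{theorem}

\begin{proof}
Let $f_n$ be Lipschitz functions converging to $f$ in $L^1$. Truncation does not
increase slopes, so we may assume $0\le f_n\le1$. From \eqref{eq:bob} and
$\sqrt{\Gamma(f_n)}\le\lip f_n$ we get
\[
\sqrt K\;\cI\Bigl(\int_Xf_n\dm\Bigr)\le\sqrt K\int_X\cI(f_n)\dm+\int_X\lip f_n\dm .
\]
The two terms containing $\cI$ converge, since $\cI$ is bounded and continuous. Taking
the lower limit and then the infimum over all sequences gives \eqref{eq:BV}. For
$f=\chi_E$ one has $\cI(f)=0$, which proves the last assertion.
\end{proof}

\begin{thebibliography}{99}\small

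\bibitem{AGMR} L. Ambrosio, N. Gigli, A. Mondino, T. Rajala, \emph{Riemannian Ricci
curvature lower bounds in metric measure spaces with $\sigma$-finite measure},
Trans. Amer. Math. Soc. 367 (2015), 4661--4701.

\bibitem{AGS} L. Ambrosio, N. Gigli, G. Savar\'e, \emph{Metric measure spaces with
Riemannian Ricci curvature bounded from below}, Duke Math. J. 163 (2014), 1405--1490.

\bibitem{AM} L. Ambrosio, A. Mondino, \emph{Gaussian-type isoperimetric inequalities in
$\RCD(K,\infty)$ probability spaces for positive $K$}, arXiv:1605.02852 (2016).

\bibitem{Bak} D. Bakry, \emph{Transformations de Riesz pour les semi-groupes
sym\'etriques II}, S\'eminaire de Probabilit\'es XIX, Lecture Notes in Math. 1123,
Springer, 1985, 145--174.

\bibitem{BBBC} D. Bakry, F. Baudoin, M. Bonnefont, D. Chafa\"{\i}, \emph{On gradient
bounds for the heat kernel on the Heisenberg group}, J. Funct. Anal. 255 (2008),
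1905--1938.

\bibitem{BGL} D. Bakry, I. Gentil, M. Ledoux, \emph{Analysis and Geometry of Markov
Diffusion Operators}, Grundlehren Math. Wiss. 348, Springer, 2014.

\bibitem{BL} D. Bakry, M. Ledoux, \emph{L\'evy--Gromov's isoperimetric inequality for an
infinite dimensional diffusion generator}, Invent. Math. 123 (1996), 259--281.

\bibitem{BM} F. Barthe, B. Maurey, \emph{Some remarks on isoperimetry of Gaussian type},
Ann. Inst. H. Poincar\'e Probab. Statist. 36 (2000), 419--434.

\bibitem{Bob} S. G. Bobkov, \emph{An isoperimetric inequality on the discrete cube, and
an elementary proof of the isoperimetric inequality in Gauss space}, Ann. Probab. 25
(1997), 206--214.

\bibitem{Bor} C. Borell, \emph{The Brunn--Minkowski inequality in Gauss space},
Invent. Math. 30 (1975), 207--216.

\bibitem{BH} N. Bouleau, F. Hirsch, \emph{Dirichlet Forms and Analysis on Wiener Space},
de Gruyter, 1991.

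\bibitem{CHL} M. Capitaine, E. P. Hsu, M. Ledoux, \emph{Martingale representation and a
simple proof of logarithmic Sobolev inequalities on path spaces}, Electron. Comm.
Probab. 2 (1997), 71--81.

\bibitem{CCZ} Z. Chen, Z. Chen, X. Zhang, \emph{Discrete isoperimetric inequalities via
curvature}, arXiv:2609.24687 (2026).

\bibitem{Koi} R. Koirala, \emph{Sharp Gaussian isoperimetry along a Ricci flow},
arXiv:2605.21193 (2026).

\bibitem{Pic} M. Picerni, \emph{On the volume growth assumption in the Eulerian
definition of RCD spaces}, arXiv:2611.22383 (2026).

\bibitem{Sav} G. Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and
Wasserstein contraction of the heat flow in $\RCD(K,\infty)$ metric measure spaces},
Discrete Contin. Dyn. Syst. 34 (2014), 1641--1661.

\bibitem{SW} H. Shi, B. Wu, \emph{Weak L\'evy--Gromov isoperimetric inequalities on
noncompact manifolds with unbounded Bakry--\'Emery curvature}, arXiv:2612.19875 (2026).

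\bibitem{ST} V. N. Sudakov, B. S. Tsirelson, \emph{Extremal properties of half-spaces
for spherically invariant measures}, Zap. Nauchn. Sem. LOMI 41 (1974), 14--24.

\end{thebibliography}
\end{document}
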